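# A short proof of the inheritance of local bifurcations in mass action networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banaji, Boros and Hofbauer proved that a transversely unfolded local bifurcation of a mass action network survives six kinds of enlargement of the network. We give a shorter proof. If all new species are put on the same scale, the three singular enlargements become instances of one system. One linear substitution puts this system in standard form, and its stability reduces to the positivity of a Gram matrix. The only tools are the implicit function theorem and the centre manifold theorem at a single equilibrium.

## 1. Introduction

**Previous results.** Inheritance theorems say that certain enlargements of a reaction network preserve its capacity for some dynamical behaviour. For multistationarity they are due to Joshi and Shiu [2], Feliu and Wiuf [3], and Banaji and Pantea [4], among others. For periodic orbits they were proved in [5–8], and the six enlargements E1–E6 were collected in [8]. Banaji, Boros and Hofbauer [1, Theorem 3.2] proved that these enlargements preserve local bifurcations. Theirs is the only proof I know, and it is the one quoted in recent work such as [9].

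That proof establishes a regular and a singular persistence lemma, the second by Fenichel's theory [10], and then treats the six cases separately. Most of the work lies in E5 and E6. In each of these two cases one has to:

- select an invertible block of the stoichiometric matrix of the new species;
- put the selected species at scale $\varepsilon$ and the other new species at scale $1$;
- eliminate the latter through conservation laws, using the inverse of the block;
- solve for the critical manifold in generalised monomials;
- compute the fast Jacobian along that manifold.

**What is new.** We prove the same theorem with three simplifications.

1. In E5 and E6, *all* new species are put at scale $\varepsilon$, and we use reaction extents as coordinates. No block is selected or inverted, and no conservation law is computed.
2. The new rates are balanced at the bifurcation point. No critical manifold has to be solved for, and the only Jacobian needed is $-D\beta^{\mathsf T}\beta$ at one point, with $D$ positive diagonal.
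3. E4, E5 and E6 become the same system, (3) below. It is treated once, by the centre manifold theorem rather than Fenichel's theory.

The argument also covers a mixed enlargement that is not on the list (Remark 3).

**What is borrowed.** The rate constants for E1–E4 and the final use of the implicit function theorem are as in [1]. Identity (4) and the use of definiteness to get stability appear in [1, 6, 8]. Scaling scarce species by $\varepsilon$ goes back to Heineken, Tsuchiya and Aris [12]; see also [13]. Treating $\varepsilon$ as a state variable is classical [10, 11].

The whole proof is in Section 3. The two appendices are optional. Appendix A recalls a proof of the centre manifold theorem, and Appendix B examines a convention that we share with [1].

## 2. The theorem

A network $\mathcal R$ on species $\mathsf X_1,\dots,\mathsf X_n$ is a finite set of reactions $a_j\to a_j'$ with $a_j,a_j'\in\mathbb Z_{\ge0}^n$. With rate constants $\kappa_j>0$, its mass action system is
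$$\dot x=f(x,\kappa)=\sum_j\kappa_j\,x^{a_j}\,(a_j'-a_j).$$
The *stoichiometric subspace* $S$ is the span of the vectors $a_j'-a_j$, and the *rank* of $\mathcal R$ is $\dim S$. A *positive class* is the positive part of a coset of $S$.

When new species are present, we write a complex as a pair (old part, new part). The six enlargements are as follows.

- **E1.** Add a reaction $a\to a'$ with $a'-a\in S$.
- **E2.** Add those of the reactions $0\to\mathsf X_i$ and $\mathsf X_i\to0$ that are absent.
- **E3.** Insert a new species $\mathsf Y$ into the reactions without changing the rank.
- **E4.** Insert a new species $\mathsf Y$ into the reactions in any way, and add $0\rightleftharpoons\mathsf Y$.
- **E5.** Add $m$ reversible reactions $(s_i,b_i)\rightleftharpoons(s_i',b_i')$, where the vectors $b_i'-b_i$ are linearly independent.
- **E6.** Replace $m$ reactions, say $a_i\to a_i'$ for $i\le m$, by chains $(a_i,0)\to(s_i,b_i')\to(a_i',0)$, where the vectors $b_i'$ are linearly independent.

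An *invariant manifold* of a family with parameter $\kappa$ will mean a locally invariant graph $\eta=\psi(z,\kappa)$, where $(z,\eta)$ are coordinates on the state space. The whole space is allowed. The manifold is *attracting* if its normal eigenvalues at the equilibria considered have negative real parts. It then attracts exponentially near such an equilibrium $p$. Indeed, $\zeta=\eta-\psi$ satisfies $\dot\zeta=L\zeta$ for a continuous matrix function $L$, and the eigenvalues of $L(p)$ are the normal eigenvalues.

We use the two conventions of [1] about a local bifurcation $B$ of codimension $c$.

**(J) Jet conditions** [1, B1–B3]. For a family with $d$ state variables, $B$ is given locally by an equation $H=0$. Here $H$ is a smooth $\mathbb R^{d+c}$-valued function on an open set of $k$-jets of vector fields, and its first $d$ components are the value of the field. The condition is independent of coordinates. Strict inequalities, such as nondegeneracy conditions, are built into the domain of $H$. The family *undergoes $B$ transversely* at $p$ if, after all but $c$ suitable parameters are frozen,
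$$h(p)=0,\qquad \det Dh(p)\neq0,\qquad\text{where } h(x,\kappa)=H\big(j_x^kf(x,\kappa)\big).\tag{1}$$

**(L) Lifting** [1, Remark 2.7]. A family undergoes $B$ transversely if its restriction to an attracting invariant manifold does.

A network *admits $B$ transversely* if its mass action system on some positive class undergoes $B$ transversely, with the rate constants as parameters.

**Theorem 1** (Banaji–Boros–Hofbauer). *If $\mathcal R$ admits $B$ transversely, and $\mathcal R'$ is obtained from $\mathcal R$ by a finite sequence of enlargements E1–E6, then $\mathcal R'$ admits $B$ transversely.*

For a single enlargement, (J) is used only for $\mathcal R$, and (L) is the definition of the conclusion. To chain enlargements, [1] applies (J) again to each intermediate network. That is, it regards $B$ in the higher dimension as again given by jet conditions (compare [1, Example 2.8]). We do the same.

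## 3. The proof

The construction does not involve $B$.

**Proposition 2.** *Let $\mathcal R'$ arise from $\mathcal R$ by one enlargement. Let $p=(\tilde x,\tilde\kappa)$ be a positive equilibrium of $\mathcal R$, let $P=\tilde x+S$, and let $N\ge1$. There are vector fields $f_\varepsilon(z,\kappa)$ on $P$, defined and $C^N$ for $(z,\kappa,\varepsilon)$ near $(p,0)$, such that:*

1. *$f_0=f$;*
2. *for small $\varepsilon>0$, the family $f_\varepsilon$ is, in suitable coordinates, the restriction of the mass action system of $\mathcal R'$ to an attracting invariant $C^N$ manifold in a positive class.*

*Each $\kappa_j$ enters $\mathcal R'$ as one rate constant, possibly rescaled or shifted by an amount depending only on $\varepsilon$. The other rate constants depend only on $\varepsilon$.*

**Proof of Theorem 1.** By induction it suffices to treat one enlargement. Let (1) hold at $p$, and apply Proposition 2 with any $N>k$. The map $h_\varepsilon=H(j_z^kf_\varepsilon)$ is $C^1$ in $(z,\kappa,\varepsilon)$, and $h_0=h$. By the implicit function theorem, $h_\varepsilon$ has a zero $p_\varepsilon$ near $p$ for small $\varepsilon$, and $\det Dh_\varepsilon(p_\varepsilon)\ne0$ by continuity. So $f_\varepsilon$ undergoes $B$ transversely. Rescaling or shifting the parameters does not affect this, and (L) finishes the proof. ∎

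**Proof of Proposition 2.** Old rate constants are unchanged unless stated otherwise. In E3 and E4, let $e_j$ be the coefficient of $\mathsf Y$ in the reactant of reaction $j$, and put
$$f^{w}(x,\kappa)=\sum_j\kappa_j\,x^{a_j}w^{e_j}(a_j'-a_j),\qquad\text{so that } f^1=f.\tag{2}$$

### Step 1. For E1–E3, the field $f_\varepsilon$ is explicit

**E1.** Give the new reaction the rate constant $\varepsilon$. The classes are unchanged, and $f_\varepsilon=f+\varepsilon x^a(a'-a)$.

**E2.** Add $\varepsilon\tilde x_i$ to the rate constant of $0\to\mathsf X_i$ and $\varepsilon$ to that of $\mathsf X_i\to0$, counting absent reactions as having constant zero. The field becomes $f_\varepsilon=f-\varepsilon(x-\tilde x)$. Modulo $S$ this equals $-\varepsilon(x-\tilde x)$. So $P$ is invariant, and all its normal eigenvalues are $-\varepsilon$.

**E3.** Since the rank is unchanged, the new stoichiometric subspace is the graph of a linear form $\ell$ on $S$. Use the class $y=\varepsilon^{-1}+\ell(x-\tilde x)$, $x\in P$, and the rate constants $\varepsilon^{e_j}\kappa_j$. Then $f_\varepsilon=f^{w}$ with $w=\varepsilon y=1+\varepsilon\ell(x-\tilde x)$.

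### Step 2. E4–E6 are one system

Let $y$ be the vector of new concentrations. Put $w=y$ in E4, and $w=y/\varepsilon$ in E5 and E6. We choose the new rate constants so that the system of $\mathcal R'$ is
$$\dot x=F+\alpha q,\qquad \varepsilon\dot w=\beta q.\tag{3}$$
Here $F(x,w,\kappa)\in S$ and $q(x,w,\kappa,\varepsilon)\in\mathbb R^m$ are polynomial, $\alpha$ and $\beta$ are constant matrices with columns $\alpha_i$ and $\beta_i$, and the following hold.

- **(a)** At $\varepsilon=0$ we have $q_i=\rho_i(x,\kappa)\,w^{b_i}-\rho_i'(x,\kappa)\,w^{b_i'}$, with $\rho_i(p)=\rho_i'(p)>0$.
- **(b)** The columns $\beta_i=b_i'-b_i$ are linearly independent.
- **(c)** At $\varepsilon=0$, the equation $q=0$ implies $F=f$.

**E4.** Give both flow reactions the rate constant $1/\varepsilon$. Then (3) holds with
$$F=f^w,\qquad \alpha=0,\qquad \beta=1,\qquad q=1-w+\varepsilon r,$$
where $r(x,w,\kappa)$ is the net production of $\mathsf Y$ by the old reactions. Here $m=1$, $b_1=0$ and $b_1'=1$, and (c) follows from (2).

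**E5.** Choose the rate constants so that the forward and backward rates of the $i$th new reaction are
$$(x/\tilde x)^{s_i}w^{b_i}\qquad\text{and}\qquad(x/\tilde x)^{s_i'}w^{b_i'}.$$
Let $q_i$ be the first minus the second. Then (3) holds with $F=f$ and $\alpha_i=s_i'-s_i$.

**E6.** The first step of the $i$th chain keeps the rate $v_i=\kappa_ix^{a_i}$. Give the second step the rate $v_i'=v_i(p)\,(x/\tilde x)^{s_i}w^{b_i'}$, and put $q_i=v_i-v_i'$. The chain contributes $q_ib_i'$ to $\dot y$. Its contribution to $\dot x$ is
$$v_i(s_i-a_i)+v_i'(a_i'-s_i)=v_i(a_i'-a_i)+q_i(s_i-a_i').\tag{4}$$
So (3) holds with $F=f$, $\alpha_i=s_i-a_i'$ and $b_i=0$.

In E5 and E6, properties (a) and (c) hold by construction, and (b) is the hypothesis on the enlargement.

### Step 3. Reduction of (3)

In all three cases the stoichiometric subspace of $\mathcal R'$, written in the variables $(x,w)$, is spanned by $S\times\{0\}$ and the vectors $(\varepsilon\alpha_i,\beta_i)$. Let $\mathbf 1$ be the vector of ones. By (b), the substitution
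$$x=z+\varepsilon\alpha\eta,\qquad w=\mathbf 1+\beta\eta\qquad(z\in P,\ \eta\in\mathbb R^m)$$
gives coordinates on a coset of this subspace. All concentrations are positive when $(z,\eta)$ is near $(\tilde x,0)$ and $\varepsilon>0$ is small. In these coordinates, (3) reads
$$\dot z=F,\qquad\varepsilon\dot\eta=q.\tag{5}$$

Multiply the vector field by $\varepsilon$, and regard $\kappa$ and $\varepsilon$ as variables:
$$z'=\varepsilon F,\qquad\kappa'=0,\qquad\varepsilon'=0,\qquad\eta'=q.\tag{6}$$
Consider the point $(z,\kappa)=p$, $\varepsilon=0$, $\eta=0$. There $x=\tilde x$ and $w=\mathbf 1$. So $q=0$ by (a), and $F=f(p)=0$ by (c). Also by (a), the $w$-gradient of $q_i$ at this point is $-\rho_i(p)\beta_i$. Hence
$$Q:=D_\eta q=-D\beta^{\mathsf T}\beta,\qquad D=\operatorname{diag}(\rho_i(p)).$$
This matrix is similar to $-D^{1/2}\beta^{\mathsf T}\beta D^{1/2}$, which is negative definite by (b).

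The point is therefore an equilibrium of (6) whose linearisation is block triangular, with a zero block for $(z,\kappa,\varepsilon)$ and the stable block $Q$ for $\eta$. We use the following standard result ([11, 14], or Appendix A).

> **Centre manifold theorem.** Let a smooth vector field have an equilibrium at which no eigenvalue has positive real part. For each finite $N$ there is a locally invariant $C^N$ manifold through the equilibrium, tangent to the generalised eigenspace of the eigenvalues on the imaginary axis.

The stable eigenspace of (6) is the $\eta$-space. So the centre manifold is a $C^N$ graph $\eta=\psi(z,\kappa,\varepsilon)$ with $\psi(p,0)=0$. Its invariance means that
$$q-\varepsilon\,(D_z\psi)F=0\quad\text{on the graph.}\tag{7}$$

Let $f_\varepsilon(z,\kappa)$ be the value of $F$ on the graph. At $\varepsilon=0$, (7) gives $q=0$, so $f_0=f$ by (c). For fixed $\varepsilon>0$ the graph is invariant for (5), and the dynamics on it is $\dot z=f_\varepsilon$.

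Finally, $\zeta=\eta-\psi$ satisfies $\varepsilon\dot\zeta=q-\varepsilon(D_z\psi)F$. The right side vanishes on the graph, and its $\eta$-derivative is close to $Q$ near our point. So the normal eigenvalues have real parts at most $-\gamma/\varepsilon$, for some constant $\gamma>0$. ∎

**Remark 3.** Step 3 does not distinguish columns that come from E5 from columns that come from E6. We may therefore split reactions and add reversible reactions at the same time, with shared new species, provided all the columns $\beta_i$ are independent. For example, we may replace $a\to a'$ by $a\to\mathsf Y_1+\mathsf Y_2\to a'$ and also add $\mathsf Y_1\rightleftharpoons\mathsf Y_2$. The list E1–E6 does not allow these two operations in succession, since whichever comes second raises the rank without adding a species.

## Appendix A. The invariant manifold theorem

For completeness we recall the classical Lyapunov–Perron proof [11, 14]. We state the result with a spectral gap, as Appendix B needs this. The centre manifold theorem is the case in which $A$ has purely imaginary spectrum and $\lambda$ is small.

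**Theorem A.** *Consider*
$$\dot u=Au+g_1(u,\eta),\qquad\dot\eta=Q\eta+g_2(u,\eta),$$
*where $g_1,g_2$ are $C^{N+1}$ and vanish at $0$ together with their first derivatives. Suppose that, for some $\lambda>0$, the eigenvalues of $A$ have real part $>-\lambda$ and those of $Q$ have real part $<-(N+1)\lambda$. Then there is a locally invariant $C^N$ graph $\eta=\psi(u)$ with $\psi(0)=0$ and $D\psi(0)=0$. Any two such graphs have the same Taylor polynomial of degree $N$ at $0$.*

*Proof.* Choose norms, $\lambda_0<\lambda$ and $\mu>(N+1)\lambda$ such that $|e^{-tA}|\le e^{\lambda_0t}$ and $|e^{tQ}|\le e^{-\mu t}$ for $t\ge0$. After dilating the variables and cutting off, we may assume that $g_1,g_2$ are globally defined, with $C^{N+1}$ norm at most $\delta$, where $\delta$ is as small as we like.

Let $K$ be the set of globally defined $\psi$ with $\psi(0)=0$, $D\psi(0)=0$ and $C^{N+1}$ norm at most $1$. For $\psi\in K$, let $\varphi_t$ be the time $-t$ map of $\dot u=Au+g_1(u,\psi(u))$, and put
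$$T\psi(u)=\int_0^\infty e^{tQ}\,g_2\big(\varphi_tu,\psi(\varphi_tu)\big)\,dt .$$

For small $\delta$, Gronwall's inequality gives $|D\varphi_t|\le e^{\lambda t}$. For $2\le j\le N+1$, the derivative $D^j\varphi_t$ solves the same variational equation with a forcing term that is $O(e^{j\lambda t})$ by induction. Hence $|D^j\varphi_t|\le Ce^{j\lambda t}$. Gronwall's inequality also gives $|\varphi_t-\bar\varphi_t|\le Ce^{\lambda t}\|\psi-\bar\psi\|_\infty$, where $\bar\varphi_t$ belongs to $\bar\psi\in K$. Since $\mu>(N+1)\lambda$, it follows that
$$\|T\psi\|_{C^{N+1}}\le C\delta,\qquad\|T\psi-T\bar\psi\|_\infty\le C\delta\,\|\psi-\bar\psi\|_\infty,$$
with constants independent of $\psi$, $\bar\psi$ and small $\delta$. Also, $T\psi$ and its first derivative vanish at $0$.

So for small $\delta$, the map $T$ sends $K$ to itself and contracts the supremum norm. Its iterates converge uniformly, and by Arzelà–Ascoli locally in $C^N$, to a function $\psi=T\psi$. Along a solution of $\dot u=Au+g_1(u,\psi(u))$, the fixed point equation reads
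$$\psi(u(t))=\int_{-\infty}^te^{(t-s)Q}g_2\big(u(s),\psi(u(s))\big)\,ds.$$
Thus $\psi(u(t))$ solves the $\eta$-equation, and the graph is invariant.

Any invariant graph satisfies $D\psi\,(Au+g_1)=Q\psi+g_2$. Suppose the Taylor polynomials of two graphs as in the statement first differ by a homogeneous term $\Delta$ of degree $j\le N$. Subtracting the two equations gives $D\Delta(u)Au=Q\Delta(u)$. Hence $\Delta(u)=e^{tQ}\Delta(e^{-tA}u)$, which tends to $0$ as $t\to\infty$. So $\Delta=0$. ∎

## Appendix B. On chaining enlargements

The induction in Theorem 1, like that in [1], applies (J) to the intermediate networks. We show that this convention can be dropped in two broad cases.

Let $B$ be given by a jet condition in one dimension $d$ only, and fix $N\ge k+2$. Say that a network *carries* $B$ if, in some positive class, it has an attracting invariant $C^N$ manifold with $d$ state dimensions on which (1) holds.

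**Proposition B.** *Let $\mathcal R$ carry $B$, and let $\mathcal R'$ be obtained from $\mathcal R$ by a finite sequence of enlargements E1–E6. Then $\mathcal R'$ carries $B$ in each of the following cases.*

1. *The sequence is arbitrary, and $B$ allows no eigenvalue with negative real part. This includes every bifurcation formulated on its centre manifold.*
2. *$B$ is arbitrary, $d$ is the rank of $\mathcal R$, and E2 occurs at most as the last step.*

*Proof.* Call an invariant manifold $M$ *dominated* at the bifurcation point $p$ if, for some $\lambda>0$, its tangential eigenvalues have real part $>-\lambda$ and its normal eigenvalues have real part $<-(N+1)\lambda$. In case 1, every attracting manifold on which (1) holds is dominated. In case 2, the initial manifold is open in its class, so it is dominated. It therefore suffices to show that, after one enlargement, a dominated $M$ yields an attracting manifold on which (1) holds, and that this manifold is dominated unless the enlargement is E2.

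Take $f_\varepsilon$ of class $C^{N+1}$ from Proposition 2, and adjoin $\dot\kappa=0$ and $\dot\varepsilon=0$. This adds only zero eigenvalues, so Theorem A applies at $(p,0)$. The generalised eigenspace of the normal eigenvalues has no $\kappa$- or $\varepsilon$-component, so $\kappa$ and $\varepsilon$ may be taken among the coordinates $u$. We obtain invariant manifolds $M_\varepsilon$ of $f_\varepsilon$, given by a graph that is jointly $C^N$ in all variables.

By the last part of Theorem A, $M_0$ agrees with $M$ to order $N$ at $p$. Condition (1) involves derivatives of order at most $k+1$, so it holds on $M_0$. By the implicit function theorem it holds on $M_\varepsilon$ at a point $p_\varepsilon$ near $p$. By continuity, $M_\varepsilon$ is dominated there with the same $\lambda$.

Proposition 2 embeds $M_\varepsilon$ in a positive class of $\mathcal R'$. For E1 and E3 this adds no normal eigenvalues. For E4–E6 the added eigenvalues have real part at most $-\gamma/\varepsilon$, so domination persists for small $\varepsilon$. For E2 they equal $-\varepsilon$, so the manifold is attracting. ∎

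Outside these cases, the induction rests on (J), here as in [1]. It does need some such assumption, because an undominated manifold need not persist. For example, consider
$$\dot u=\kappa+u^2,\qquad \dot v=-v-\delta\zeta,\qquad \dot\zeta=\delta v-\zeta .$$
For $\delta=0$ the plane $\zeta=0$ is invariant and attracting, and a fold occurs on it. For $\delta\ne0$, no invariant surface through the fold point is tangent to the $u$-axis.
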